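\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\vla}{\mathscr L}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathsf L}
\newcommand{\J}{\mathsf J}
\newcommand{\cent}{\mathsf c}
\newcommand{\vac}{|0\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

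\title{Cyclotomic coinvariants and a global Borcherds identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vla$ be a vertex Lie algebra on which a finite cyclic group $\Gamma$ acts. Vicedo and Young proved that cyclotomic coinvariants on the Riemann sphere, with the origin among the marked points, do not change when $\vla$ is replaced by its universal enveloping vertex algebra. We give a short proof of their theorem in the same generality. One identity, obtained by adding up the Borcherds identities at the marked points, expresses each `big' relation through `little' relations and big relations of smaller depth. Neither propagation of vacua nor correlation functions are used.

We also construct the action of the big Lie algebra directly. The vertex operators come from the Poincar\'e--Birkhoff--Witt theorem, and their commutation relations from the Jacobi identity.
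\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

A vertex Lie algebra $\vla$ \cite{Kac,Primc} records the commutation relations of a family of fields, such as the currents of an affine Lie algebra. Tensoring $\vla$ with Laurent series gives a `local' Lie algebra $\U(\vla)$, and tensoring it with rational functions gives a `global' one. The global algebra acts on a tensor product of local modules attached to marked points of the sphere. The quotient by this action is a space of \emph{coinvariants}.

Vicedo and Young \cite{VY} made this construction equivariant under the group $\Gamma$ of $T$-th roots of unity. They attach smooth $\U(\vla)$-modules $M_{z_1},\dots,M_{z_N}$ to non-zero points with disjoint $\Gamma$-orbits, and a smooth $\U(\vla)^\Gamma$-module $M_0$ to the origin. Two Lie algebras of equivariant rational functions then act on the tensor product. The `little' one, $\U^\Gamma_{\bm z,0}(\vla)$, is built from $\vla$. The `big' one, $\U^\Gamma_{\bm z,0}(\V)$, is built from the universal enveloping vertex algebra $\V=\V(\vla)$. Our purpose is to give a simpler proof of their main result, \cite[Theorem 6.2]{VY}, which is Theorem \ref{thm: main} below.

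\begin{thm*}
The natural surjection is an isomorphism
\[
\left.\bigotimes_{i=1}^N M_{z_i}\otimes M_0\right/\U^\Gamma_{\bm z,0}(\vla)
\quad\xrightarrow{\ \sim\ }\quad
\left.\bigotimes_{i=1}^N M_{z_i}\otimes M_0\right/\U^\Gamma_{\bm z,0}(\V).
\]
\end{thm*}

The idea is as follows. For a state $A\in\V$, let $\J_t(A)$ be the operation of applying the field of $A$ in the variable $t$ and summing the residues over the orbits of all the marked points. For $a\in\vla$, $B\in\V$ and a rational function $f$, we show that
\[
\J_t\big(a(-1)B\big)f(t)=\J_s(a)\,\J_t(B)\frac{f(t)}{s-t}-\J_t(B)\,\J_s(a)\frac{f(t)}{s-t}+\cdots,
\]
where the dots stand for operators $\J_t(B')g(t)$ with $B'$ a shorter state than $a(-1)B$. The first term on the right vanishes in the little coinvariants because its leftmost factor comes from $\vla$. The other terms vanish by induction.

\bigskip

The proof in \cite{VY}, like those of the earlier results \cite[Theorem 9.3.3]{FB} and \cite[Theorem 7.1]{FS} for the Heisenberg algebra, studies coinvariants with a copy of $\V$ at an additional moving point. It shows that this insertion leaves the coinvariants unchanged (Proposition 3.1 there), and that the resulting classes depend rationally and equivariantly on the point (Proposition 3.2 and Lemma 5.4). It then computes their Laurent expansions (\S7.2). To pass from these expansions to operators on modules, it uses a separation statement involving inverse limits (Proposition 3.4).

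None of these five steps is needed here. The equality of the two quotients rests on a change of variables (Lemma \ref{lem: global}), a Poincar\'e--Birkhoff--Witt (PBW) argument that constructs the fields (Proposition \ref{prop: fields}), and the induction above. For completeness we also prove that the big operators form a representation (Proposition \ref{prop: big}), although the induction does not use this. We quote only the standard facts about $\vla$ and $\V$ listed in \S\ref{sec: algebras}, and no result about their modules, quasi-modules or coinvariants.

\bigskip

Several ingredients are borrowed. The equivariant functions $\xi_a$ used below, the fact that they generate $\V$ freely in the sense of PBW, and induction on depth all appear in \cite{VY}, which follows the `swapping' method of \cite{FFR}. The recursion \eqref{iterate} is the quasi-iterate formula of \cite{VY}. The idea of constructing a module by acting on its space of fields is due to Li \cite{Li96,Li06}. He obtained quasi-module structures over enveloping vertex algebras from his theory of quasi-local fields \cite[Theorem 4.17]{Li07}; see also \cite{CLTW}, which includes a commutator formula. Our construction replaces that theory by PBW. Finally, reading the Borcherds identity as a Jacobi identity with rational coefficients is the viewpoint of Beilinson and Drinfeld \cite{BD}. Their computation of the chiral homology of enveloping algebras \cite[\S4.8]{BD} is a homological relative of the theorem.

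\bigskip

We fix notation in \S\ref{sec: algebras}. In \S\ref{sec: modules} we set up the operators $\J_t(A)$ and the identity they satisfy, and in \S\ref{sec: main} we prove the theorem. The proofs of the two propositions about a single module are in \S\ref{sec: proofs}.

\section{Vertex Lie algebras and their `little' and `big' Lie algebras}\label{sec: algebras}

Throughout, $\res_{t=p}$ means: expand any rational function in powers of $t-p$, with the other variables generic, and take the coefficient of $(t-p)^{-1}$ in the whole expression. In an iterated residue the rightmost one is taken first.

\subsection{Vertex Lie algebras}
A vertex Lie algebra is a $\C[\D]$-module $\vla$ with products $a_{(n)}b$, $n\geq0$, which vanish for large $n$ and obey the translation, skew-symmetry and commutator axioms \cite{Kac,Primc}. For a commutative algebra $\mathcal B$ with derivation $\partial$, there is a Lie algebra $\Lie_{\mathcal B}\vla$ \cite[Remark 2.7d]{Kac}. It is the quotient of $\vla\otimes\mathcal B$ by the first relation below, with the bracket given by the second:
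\begin{equation}\label{bracket}
(\D a)f=-a\,\partial f,\qquad [af,bg]=\sum_{n\geq0}\frac1{n!}\,(a_{(n)}b)\,(\partial^nf)g.
\end{equation}
We put $\U(\vla):=\Lie_{\C((t))}\vla$ and $a(n):=at^n$.

As in \cite{VY}, $\vla$ is $\Z_{\geq0}$-graded, with $\deg\D=1$ and $\deg a_{(n)}b=\deg a+\deg b-n-1$. The kernel of $\D$ is spanned by a central element $\cent$ of degree $0$, and $\sigma$ is a graded automorphism with $\sigma\cent=\cent$ and $\sigma^T=\id$. Let $\omega$ generate the group $\Gamma$ of $T$-th roots of unity, and define a representation $R$ of $\Gamma$ on $\vla$ by $R_\omega a=\omega^{\deg a}\sigma a$. We are also given a decomposition
\[
\vla=\vla_+\oplus\C\cent
\]
with $\vla_+$ stable under $\D$ and $R$. (In the notation of \cite{VY}, $\vla_+=\vla^o\oplus\operatorname{Im}\D$.) We do not assume that $\vla$ is finitely generated.

We have $R_\alpha\D=\alpha\D R_\alpha$ and $R_\alpha(a_{(n)}b)=\alpha^{-n-1}(R_\alpha a)_{(n)}R_\alpha b$. So if $\mathcal B$ is an algebra of functions of $t$ stable under rescaling by $\Gamma$, and $\partial=\partial_t$, then
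\[
\alpha.\big(af(t)\big):=\alpha^{-1}(R_\alpha a)f(t/\alpha)
\]
is an action of $\Gamma$ by automorphisms of $\Lie_{\mathcal B}\vla$. The invariants are the elements $X^\Gamma:=\sum_{\alpha\in\Gamma}\alpha.X$.

\subsection{The universal enveloping vertex algebra}
Let $\V$ be the $\U(\vla)$-module induced from a vector $\vac$ that is killed by $\vla\otimes\C[[t]]$ and fixed by $\cent(-1)$. We use the following standard facts \cite{Primc,Kac}.
\begin{enumerate}[(V1)]
\item The map $a\mapsto a(-1)$ identifies $\vla_+$ with a Lie subalgebra of $\U(\vla)$. As a module over the enveloping algebra of this subalgebra, $\V$ is free on $\vac$.
\item $\V$ is a vertex algebra. The map $a\mapsto a(-1)\vac$ is an embedding of vertex Lie algebras $\vla\hookrightarrow\V$, which we treat as an inclusion, so that $\cent=\vac$. One has $Y(a,x)=\sum_na(n)x^{-n-1}$ and $Y(A,x)\vac=e^{x\D}A$. For $A,B\in\V$ and $G\in\C[x^{\pm1},y^{\pm1},(x-y)^{-1}]$ the \emph{Borcherds identity}
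\begin{multline}\label{Borcherds}
\res_{x=0}\res_{y=0}G\,Y_M(A,x)Y_M(B,y)-\res_{y=0}\res_{x=0}G\,Y_M(B,y)Y_M(A,x)\\
=\res_{y=0}\res_{x=y}G\,Y_M\big(Y(A,x-y)B,y\big)
\end{multline}
holds with $M=\V$ and $Y_M=Y$.
\item The grading and $\sigma$ extend to the vertex algebra $\V$. Hence so does $R$, and
\begin{equation}\label{RY}
R_\alpha Y(A,x)B=Y(R_\alpha A,\alpha x)R_\alpha B.
\end{equation}
\end{enumerate}

A state has \emph{depth at most $n$} if it is a linear combination of monomials $a_1(-1)\cdots a_j(-1)\vac$ with $a_i\in\vla_+$ and $j\leq n$. The modes $a(m)$ with $m\geq0$ do not increase depth, because by \eqref{bracket} the commutator $[a(m),b(-1)]$ involves only modes of index at least $-1$. Let $\V_+$ be the span of the monomials with $j\geq1$. It is stable under $\D$ and $R$, and $\V=\V_+\oplus\C\vac$ by (V1).

\subsection{Global Lie algebras}
Let $\bm z=\{z_1,\dots,z_N\}$ be non-zero points with disjoint $\Gamma$-orbits, and put $S:=\Gamma\bm z\cup\{0\}$. Let $\cA$ be the algebra of rational functions of $t$ that vanish at infinity and have poles only in $S$. The notation $f=O(t^{-2})$ always refers to $t\to\infty$.

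In $\Lie_\cA\vla$, take the span of those $(af)^\Gamma$ for which $a\in\vla_+$ or $f=O(t^{-2})$. This is a Lie subalgebra, since the bracket \eqref{bracket} produces only functions that are $O(t^{-2})$. Its quotient by the central elements $(\cent f)^\Gamma$, $f=O(t^{-2})$, is the \emph{little} Lie algebra $\U^\Gamma_{\bm z,0}(\vla)$. (By partial fractions, these central elements make up the ideal $I_{\Gamma\bm z,0}$ of \cite{VY}.) The little Lie algebra is thus spanned by the $(af)^\Gamma$ with $a\in\vla_+$ and $f\in\cA$.

Replacing $(\vla,\vla_+,\cent)$ by $(\V,\V_+,\vac)$ gives the \emph{big} Lie algebra $\U^\Gamma_{\bm z,0}(\V)$. On the choice of the complement $\V_+$, see Remark \ref{rem: complement}.

\section{Modules and cyclotomic coinvariants}\label{sec: modules}

\subsection{The global Borcherds identity}
Let $\cF$ be the algebra of rational functions of $r,s,t$ whose denominators are products of factors $x-c$ and $x-\alpha y$, where $x\neq y$ are among the variables, $c\in\C$ and $\alpha\in\Gamma$. (The variable $r$ is needed only in \S\ref{proof: big}.) It contains
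\[
\cR:=\C[s^{\pm1},t^{\pm1},(s^T-t^T)^{-1}].
\]

A \emph{system of fields} on a vector space $M$ consists of a finite $\Gamma$-stable set $P\subset\C$ and linear maps $Y^p(\cdot,t):\V\to\Hom\big(M,M((t-p))\big)$ for $p\in P$. It defines linear operators
\[
\J_t(A):=\sum_{p\in P}\res_{t=p}Y^p(A,t)\qquad\text{on }M\otimes\cF,
\]
and likewise $\J_s(A)$ and $\J_r(A)$. Thus $\J_t(A)Gm=\sum_p\res_{t=p}G\,Y^p(A,t)m$ for $G\in\cF$ and $m\in M$. This is a finite sum, and it no longer depends on $t$. For an element of $\V\otimes\cF$ we write $\J_t(\sum_jG_jB_j):=\sum_j\J_t(B_j)G_j$.

A linear map $Y_M(\cdot,x):\V\to\Hom(M,M((x)))$ gives systems of fields in two ways. We can \emph{place it at the origin}, taking $P=\{0\}$ and $Y^0=Y_M$. We can also \emph{place it at $z\neq0$}, taking
\[
P=\Gamma z,\qquad Y^{z/\alpha}(A,t):=Y_M(R_\alpha A,\alpha t-z).
\]
In the second case, the substitution $t\mapsto t/\alpha$ in each residue gives
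\begin{equation}\label{unfold}
\J_t(A)f(t)=\res_{t=z}\sum_{\alpha\in\Gamma}\alpha^{-1}f(t/\alpha)\,Y_M(R_\alpha A,t-z).
\end{equation}

Placing $Y$ itself at the variable point $t$ gives operators
\[
\J_{s\to t}(A):=\sum_{\alpha\in\Gamma}\res_{s=t/\alpha}Y(R_\alpha A,\alpha s-t)\qquad\text{on }\V\otimes\cF.
\]
For example, for $a\in\vla$ and $B\in\V$, formula \eqref{unfold} gives
\begin{equation}\label{xi}
\J_{s\to t}(a)\frac{B}{s-t}
=\res_{s=t}\sum_{\alpha\in\Gamma}\frac{Y(R_\alpha a,s-t)B}{s-\alpha t}
=a(-1)B-\sum_{\alpha\neq1}\sum_{n\geq0}\frac{(R_\alpha a)(n)B}{((\alpha-1)t)^{n+1}}.
\end{equation}
The last sum is finite, and the states in it are no deeper than $B$.

Call a state $A\in\V$ \emph{good} for a system of fields on $M$ if
\begin{equation}\label{global}
\big[\J_s(A),\J_t(B)\big]\,Gm=\J_t\big(\J_{s\to t}(A)\,GB\big)\,m
\qquad\text{for all }B\in\V,\ G\in\cF,\ m\in M.
\end{equation}
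For $\Gamma=\{1\}$, $P=\{0\}$ and $G\in\cR$, this is the Borcherds identity \eqref{Borcherds}.

We shall use two elementary observations about expansions.
\begin{enumerate}[(E1)]
\item If a function of $x,y$ is a Laurent monomial times a function regular at $x=y=0$, then expanding it first in $x$ or first in $y$ gives the same series.
\item Let $P=\{0\}$, and suppose that \eqref{global} holds for all $G\in\cR$. Then it holds for $hG$, where $h$ is any rational function regular at $s=t=0$, possibly depending on parameters. Indeed, for fixed $A,B,G,m$, each of the three terms vanishes once $h$ has a zero of high enough order at $s=t=0$, so $h$ may be replaced by a Taylor polynomial. In particular \eqref{global} holds for all $G\in\cF$. The same remark applies to \eqref{Borcherds}.
\end{enumerate}

\begin{lem}\label{lem: global}
Let $A\in\V$.
\begin{enumerate}[(a)]
\item Suppose that $Y_M$ satisfies \eqref{Borcherds} for all pairs $(R_\beta A,B)$ with $\beta\in\Gamma$ and $B\in\V$. Then $A$ is good for $Y_M$ placed at any $z\neq0$.
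\item Suppose that $A$ is good for systems of fields on $M'$ and $M''$ whose sets of points are disjoint. Then $A$ is good for their union, acting on $M'\otimes M''$.
\end{enumerate}
\end{lem}

\begin{proof}
The left side of \eqref{global} is a sum over pairs of points $(p,q)$, the residues being taken at $s=p$ and $t=q$.

(a) Let $p=z/\beta$, $q=z/\gamma$ and $\alpha=\beta/\gamma$. Use the coordinates $x=\beta s-z$ and $y=\gamma t-z$, so that $x-y=\gamma(\alpha s-t)$. Near $(p,q)$, the function $G$ has poles only along $x=0$, $y=0$ and $x=y$. By (E2) we may therefore apply \eqref{Borcherds}, whose three terms acquire the same Jacobian factor. The term $(p,q)$ is then
\[
\res_{t=q}\res_{s=t/\alpha}G\,Y_M\big(Y(R_\beta A,x-y)R_\gamma B,y\big)m
=\res_{t=q}\res_{s=t/\alpha}G\,Y^q\big(Y(R_\alpha A,\alpha s-t)B,t\big)m,
\]
where we used \eqref{RY}. The sum over $\alpha$ and $q$ is the right side of \eqref{global}.

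(b) Suppose that $p$ and $q$ belong to different systems. Their fields act on different tensor factors, so they commute. Also $p\notin\Gamma q$, so (E1) applies to $G$ at $(p,q)$. Hence the term $(p,q)$ vanishes. The remaining terms give the sum of the identities for $M'$ and $M''$.
\end{proof}

\subsection{Fields on smooth modules}
By a \emph{smooth} $\U(\vla)^\Gamma$-module we mean a module $W$ with two properties. First, for each $a\in\vla$ and $w\in W$, we have $(af)^\Gamma w=0$ whenever $f$ vanishes to high enough order at $t=0$. Second, $\cent(-1)$ acts as $1/T$, which is the convention on levels in \cite{VY}. Put
\[
a_W(t):=\sum_{n\in\Z}a(n)^\Gamma\,t^{-n-1}\in\Hom\big(W,W((t))\big),
\]
so that $\cent_W(t)=\id$. Smooth $\U(\vla)$-modules, of level $1$, are the case of the trivial group, and the next two propositions apply to them as well.

\begin{prop}[Definition of $Y_W$]\label{prop: fields}
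Let $W$ be a smooth $\U(\vla)^\Gamma$-module. There is a unique linear map $Y_W(\cdot,t):\V\to\Hom(W,W((t)))$ such that every $a\in\vla$ satisfies $Y_W(a,t)=a_W(t)$ and is good for $Y_W$ placed at the origin.
\end{prop}

\begin{proof}
Take $A=a$ and $G=t^j/(s-t)$ in \eqref{global}, for all $j\in\Z$. By \eqref{xi} we get
\begin{equation}\label{iterate}
Y_W(a(-1)B,t)=a_W(t)_+Y_W(B,t)+Y_W(B,t)a_W(t)_-
+\sum_{\alpha\neq1}\sum_{n\geq0}\frac{Y_W\big((R_\alpha a)(n)B,t\big)}{((\alpha-1)t)^{n+1}},
\end{equation}
where $+$ and $-$ select the non-negative and the negative powers of $t$. This determines $Y_W$ from $Y_W(\vac,t)=\id$ by induction on depth. Existence is proved in \S\ref{proof: fields}.
\end{proof}

The recursion \eqref{iterate}, and its version for the trivial group, are the ones by which the maps $Y_W$ and $Y_M$ are constructed in \cite[\S7.2]{VY}. So our maps are the same as theirs; see also Remark \ref{rem: compare}.

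\begin{prop}\label{prop: big}
Every $A\in\V$ is good for $Y_W$ placed at the origin. The formula
\[
(Af)^\Gamma\longmapsto\res_{t=0}f(t)Y_W(A,t)
\]
extends the action of $\U(\vla)^\Gamma$ on $W$ to an action of $\U(\V)^\Gamma$.
\end{prop}

\begin{proof}
See \S\ref{proof: big}.
\end{proof}

\subsection{Spaces of coinvariants}\label{sec: coinv}
Let $M_{z_1},\dots,M_{z_N}$ be smooth $\U(\vla)$-modules, let $M_0$ be a smooth $\U(\vla)^\Gamma$-module, and put
\[
M:=\bigotimes_{i=1}^NM_{z_i}\otimes M_0.
\]
Proposition \ref{prop: fields} gives fields on $M_0$, which we place at the origin. Applied with the trivial group, it gives fields on $M_{z_i}$ that satisfy \eqref{Borcherds} for $A\in\vla$, and we place these at $z_i$. Together they form a system of fields on $M$ with $P=S$. By Lemma \ref{lem: global},
\begin{equation}\label{good}
\text{every $a\in\vla$ is good for this system.}
\end{equation}

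The little and big global Lie algebras act on $M$ through Laurent expansion at $z_1,\dots,z_N$ and $0$, the big one by Proposition \ref{prop: big}. By \eqref{unfold}, the action is
\begin{equation}\label{action}
(Af)^\Gamma.\,m=\J_t(A)fm.
\end{equation}
The central elements that we divided out do act as zero, since by the residue theorem
\begin{equation}\label{vacuum}
\J_t(\vac)fm=\sum_{p\in S}(\res_{t=p}f)\,m=0\qquad\text{for }f\in\cA,\ f=O(t^{-2}).
\end{equation}
For either Lie algebra $\mathfrak g$, the space of \emph{cyclotomic coinvariants} is $M/\mathfrak g:=M/\mathfrak g.M$.

\section{Main result}\label{sec: main}

\begin{thm}\label{thm: main}
With $M$ as in \S\ref{sec: coinv}, we have $\U^\Gamma_{\bm z,0}(\V).M=\U^\Gamma_{\bm z,0}(\vla).M$. That is, the natural surjection
\[
M\big/\U^\Gamma_{\bm z,0}(\vla)\longrightarrow M\big/\U^\Gamma_{\bm z,0}(\V)
\]
is an isomorphism.
\end{thm}

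\begin{proof}
Put $Q:=\U^\Gamma_{\bm z,0}(\vla).M$. By \eqref{action}, it is enough to prove the following for all $A\in\V$, $f\in\cA$ and $m\in M$:
\begin{equation}\label{claim}
\J_t(A)fm\in Q\qquad\text{if }A\in\V_+\text{ or }f=O(t^{-2}).
\end{equation}
We use induction on the depth of $A$. The case $A=\vac$ is \eqref{vacuum}. By linearity it remains to treat $A=a(-1)B$ with $a\in\vla_+$, assuming \eqref{claim} for all states no deeper than $B$.

By \eqref{good} we may apply \eqref{global} to $a$ and $B$ with $G=f(t)/(s-t)$. In view of \eqref{xi}, it reads
\begin{multline}\label{key}
\J_t\big(a(-1)B\big)fm=\J_s(a)\bigg(\J_t(B)\frac{f(t)\,m}{s-t}\bigg)-\J_t(B)\bigg(f(t)\,\J_s(a)\frac{m}{s-t}\bigg)\\
+\sum_{\alpha\neq1}\sum_{n\geq0}\J_t\big((R_\alpha a)(n)B\big)\frac{f(t)\,m}{((\alpha-1)t)^{n+1}}.
\end{multline}

In the first term on the right, the expression in large parentheses is a finite sum of vectors multiplied by functions $(s-p)^{-j}$, with $p\in S$ and $j\geq1$. As functions of $s$ these belong to $\cA$. Since $a\in\vla_+$, the term lies in $Q$ by \eqref{action}.

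In the second term, the expression in large parentheses is likewise a finite sum of vectors multiplied by functions $f(t)(t-p)^{-j}$, with $p\in S$ and $j\geq1$. The functions in the final sum have the same form, because $0\in S$. All these functions belong to $\cA$ and are $O(t^{-2})$, and the states involved are no deeper than $B$. So these terms lie in $Q$ by the inductive hypothesis.
\end{proof}

The final sum in \eqref{key} shows why the origin has to be marked when $\Gamma\neq\{1\}$: it has poles there even if $f$ does not. Without the origin the theorem can fail \cite[Example 6.3]{VY}.

\begin{rem}\label{rem: complement}
In \cite{VY} the big Lie algebra is defined using an unspecified complement $\V^o\supset\vla^o$ of $\operatorname{Im}\D\oplus\C\vac$ in $\V$. The theorem above covers every choice with $\V^o\subset\V_+$, and this condition is forced. Indeed, suppose that $\V^o$ contains $A+\lambda\vac$ with $A\in\V_+$ and $\lambda\neq0$. By \eqref{claim}, $\J_t(A+\lambda\vac)t^{-1}m\equiv\lambda m$ modulo $Q$, so the big coinvariants would vanish for all modules.
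\end{rem}

\begin{rem}\label{rem: compare}
The fields are also characterised in \cite[Proposition 3.6]{VY} by a global property, which we can recover from \eqref{key}. Let $\Psi(A,m)\in M/Q$ be the class of $A\otimes m$ considered there, with $\V$ inserted at an additional point $t$. Extend $\Psi$ linearly over functions of $t$. By the definition of coinvariants,
\[
\Psi(\vac,m)=[m],\qquad
\Psi\Big(\J_{s\to t}(a)\frac B{s-t},\,m\Big)=-\Psi\Big(B,\,\J_s(a)\frac m{s-t}\Big)\quad(a\in\vla_+).
\]
Now \eqref{key} holds for every rational function $f$, and the first term on its right side still lies in $Q$. Induction on depth gives $[\J_t(A)fm]=\sum_{p\in S}\res_{t=p}f\,\Psi(A,m)$ for all such $f$. This says that $[Y^p(A,t)m]$ is the Laurent expansion of $\Psi(A,m)$ at $p$, which is the property in question.
\end{rem}

\section{Proofs}\label{sec: proofs}

In this section $W$ is a smooth $\U(\vla)^\Gamma$-module and $\J_t(A)=\res_{t=0}Y_W(A,t)$.

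\subsection{Proof of Proposition \ref{prop: fields}}\label{proof: fields}
It remains to prove existence. We obtain $Y_W$ as a homomorphism of modules over a Lie algebra.

Let $k:=\C[t^{\pm1}]$ and $\h:=(\Lie_\cR\vla)^\Gamma$, where the derivation is $\partial_s$ and $\Gamma$ rescales $s$ only. This is a Lie algebra over $k$. Consider the three expansion maps
\[
\cR\to\C[s^{\pm1}]((t)),\qquad\cR\to k((s)),\qquad\cR\to k((s-t)).
\]
They are homomorphisms of $k$-algebras that commute with $\partial_s$, and the first two commute with $\Gamma$. They therefore give $k$-linear actions of $\h$ on $W((t))$, on $W\otimes k$ and on $\V\otimes k$ respectively. (In the last two cases all sums are finite, by smoothness.) Hence $\h$ also acts, by $X\phi=X\circ\phi-\phi\circ X$, on the space of fields
\[
\cE:=\Hom\big(W,W((t))\big)=\Hom_k\big(W\otimes k,W((t))\big).
\]
By these definitions and \eqref{unfold}, for $a\in\vla$, $G\in\cR$, $\phi\in\cE$, $w\in W$ and $B\in\V$ we have
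\begin{equation}\label{hactions}
\begin{split}
\res_{t=0}\big((aG)^\Gamma\phi\big)w&=\big[\res_{s=0}a_W(s),\,\res_{t=0}\phi(t)\big]\,Gw,\\
(aG)^\Gamma B&=\J_{s\to t}(a)\,GB.
\end{split}
\end{equation}

Put $\xi_a:=\big(a\,(s-t)^{-1}\big)^\Gamma\in\h$. Its action on $\V\otimes k$ is \eqref{xi}. In particular $\xi_a\vac=a$, while in $\cE$ we have $\xi_a\,\id=a_W(t)_++a_W(t)_-=a_W(t)$. So it suffices to find a $k$-linear map of $\h$-modules
\[
Y_W:\V\otimes k\longrightarrow\cE\qquad\text{with}\qquad\vac\longmapsto\id.
\]
Indeed, such a map sends $a$ to $a_W(t)$, and every $a\in\vla$ is then good by \eqref{hactions} and (E2).

We construct the graph of this map. Let $K\subset(\V\otimes k)\oplus\cE$ be the submodule generated over $\h$ and $k$ by $v:=(\vac,\id)$. Fix an ordered basis of $\vla_+$. Then $\h$ is spanned over $k$ by elements of three kinds:
\[
\xi_a\ \text{ with $a$ in the basis},\qquad\xi_\cent,\qquad(bs^n)^\Gamma\ \text{ with }b\in\vla,\ n\in\Z.
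\]
To see this, expand in partial fractions in $s$, which is possible over $k$ because the differences of the poles $0,\alpha t$ are units. Then move each pole $s=\alpha t$ to $s=t$ using $(\alpha.X)^\Gamma=X^\Gamma$, and reduce its order to one using the first relation in \eqref{bracket}.

The element $\xi_\cent$ fixes $v$. The elements $(bs^n)^\Gamma$ kill $v$, since they are regular at $s=t$ and act by the same operator on $W\otimes k$ and on $W((t))$. By the spanning half of the PBW theorem, with these two kinds of element ordered last, $K$ is spanned over $k$ by the vectors
\[
\xi_{a_1}\cdots\xi_{a_n}v,\qquad n\geq0,\quad a_1\leq\dots\leq a_n\text{ in the basis}.
\]
By \eqref{xi}, the first component of such a vector is $a_1(-1)\cdots a_n(-1)\vac$ plus a $k$-linear combination of states of depth less than $n$. By (V1) and PBW, these first components form a $k$-basis of $\V\otimes k$. So $K$ projects bijectively onto $\V\otimes k$, and it is the graph of the required map. \qed

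\subsection{Proof of Proposition \ref{prop: big}}\label{proof: big}
We first show, by induction on depth, that every state is good. The vacuum is good because it lies in $\vla$. Let $a\in\vla_+$, and suppose that all states no deeper than $B$ are good. Fix $C\in\V$ and $H\in\cR$, put $G:=H(s,t)/(r-s)$, and write
\[
\J_{r\to s}(a)\,GB=\sum_jG_j(s,t)B_j.
\]
By \eqref{xi} we can take one of the pairs $(B_j,G_j)$ to be $(a(-1)B,H)$, with all the other $B_j$ good.

Since $a$ and $B$ are good, we have the following equalities of operators on $W$:
\begin{align*}
\big[[\J_r(a),\J_s(B)],\J_t(C)\big]G&=\sum_j[\J_s(B_j),\J_t(C)]\,G_j,\\
\big[\J_r(a),[\J_s(B),\J_t(C)]\big]G&=\J_t\big(\J_{r\to t}(a)\,\J_{s\to t}(B)\,GC\big),\\
\big[\J_s(B),[\J_r(a),\J_t(C)]\big]G&=\J_t\big(\J_{s\to t}(B)\,\J_{r\to t}(a)\,GC\big).
\end{align*}
In each line we applied \eqref{global} to the inner commutator, and in the last two lines to the outer one as well. When the inner commutator acts second, it is applied to Laurent coefficients of $G$ in the third variable, so we must interchange two expansions. This is allowed by (E1). In the first line, for instance, with $s$ generic, $G$ is a Laurent monomial in $t$ and $r-s/\alpha$ times a function regular where both vanish. The other two lines are the same with the variables permuted.

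By the Jacobi identity, the first line is the second minus the third. By (V2), Lemma \ref{lem: global}(a) applies to $Y$ placed at any non-zero value of $t$. Therefore
\[
\sum_j[\J_s(B_j),\J_t(C)]\,G_j
=\J_t\big([\J_{r\to t}(a),\J_{s\to t}(B)]\,GC\big)
=\sum_j\J_t\big(\J_{s\to t}(B_j)\,G_jC\big).
\]
The terms with $B_j$ good cancel. What remains is \eqref{global} for the states $a(-1)B$, $C$ and the function $H$. By (E2), $a(-1)B$ is good.

It remains to deduce the action. In \eqref{global} take $B=\vac$, and take $G=t^n/(s-t/\alpha)$ or $G=t^n/(s-t)^2$ for all $n\in\Z$. Since $Y(A,x)\vac=e^{x\D}A$, we obtain
\[
Y_W(A,t/\alpha)=Y_W(R_\alpha A,t),\qquad\partial_tY_W(A,t)=Y_W(\D A,t).
\]
So $\pi(Af):=\res_{t=0}f(t)Y_W(A,t)$ is well defined on $\U(\V)$ and is $\Gamma$-invariant. Hence $X^\Gamma\mapsto\pi(X)$ is well defined on $\U(\V)^\Gamma$.

Finally take $G=f(s)g(t)$ with $f,g$ Laurent polynomials. By \eqref{unfold} and Taylor's formula,
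\[
\J_{s\to t}(A)\,GB=\sum_{\alpha\in\Gamma}\sum_{n\geq0}\frac1{n!}\,\big((R_\alpha A)_{(n)}B\big)\,\partial_t^n\big(\alpha^{-1}f(t/\alpha)\big)\,g(t),
\]
whose class in $\U(\V)$ is $[(Af)^\Gamma,Bg]$. Thus \eqref{global} says that $[\pi(X),\pi(Z)]=\pi([X^\Gamma,Z])$ for $X=Af$ and $Z=Bg$. This extends to Laurent series $f,g$, since on a given vector both sides are unchanged by truncating them at high order. As $[X^\Gamma,Z]^\Gamma=[X^\Gamma,Z^\Gamma]$, the map $X^\Gamma\mapsto\pi(X)$ is a representation. \qed

\begin{thebibliography}{CLTW21}

\bibitem[BD04]{BD}
A.~Beilinson and V.~Drinfeld,
\emph{Chiral algebras},
AMS Colloquium Publications \textbf{51}, American Mathematical Society, 2004.

\bibitem[CLTW21]{CLTW}
F.~Chen, X.~Liao, S.~Tan and Q.~Wang,
\emph{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for vertex algebras},
arXiv:2103.10038.

\bibitem[FFR94]{FFR}
B.~Feigin, E.~Frenkel and N.~Reshetikhin,
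\emph{Gaudin model, Bethe ansatz and critical level},
Comm. Math. Phys. \textbf{166} (1994), 27--62.

\bibitem[FB04]{FB}
E.~Frenkel and D.~Ben-Zvi,
\emph{Vertex algebras and algebraic curves}, second edition,
Mathematical Surveys and Monographs \textbf{88}, American Mathematical Society, 2004.

\bibitem[FS04]{FS}
E.~Frenkel and M.~Szczesny,
\emph{Twisted modules over vertex algebras on algebraic curves},
Adv. Math. \textbf{187} (2004), 195--227.

\bibitem[Kac98]{Kac}
V.~G.~Kac,
\emph{Vertex algebras for beginners}, second edition,
University Lecture Series \textbf{10}, American Mathematical Society, 1998.

\bibitem[Li96]{Li96}
H.~Li,
\emph{Local systems of vertex operators, vertex superalgebras and modules},
J. Pure Appl. Algebra \textbf{109} (1996), 143--195.

\bibitem[Li06]{Li06}
H.~Li,
\emph{A new construction of vertex algebras and quasi modules for vertex algebras},
Adv. Math. \textbf{202} (2006), 232--286.

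\bibitem[Li07]{Li07}
H.~Li,
\emph{On certain generalizations of twisted affine Lie algebras and quasimodules for $\Gamma$-vertex algebras},
J. Pure Appl. Algebra \textbf{209} (2007), 853--871.

\bibitem[Pr99]{Primc}
M.~Primc,
\emph{Vertex algebras generated by Lie algebras},
J. Pure Appl. Algebra \textbf{135} (1999), 253--293.

\bibitem[VY14]{VY}
B.~Vicedo and C.~Young,
\emph{Vertex Lie algebras and cyclotomic coinvariants},
Commun. Contemp. Math., article 1650015; arXiv:1410.7664. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
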